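\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\T{{\mathbb T}}
\def\cT{{\mathcal T}}
\def\cE{{\mathcal E}}
\def\cC{{\mathcal C}}
\def\cp{\mathrm{cap}}
\def\eps{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title{Green energy and the torsional rigidity\\ of the complement of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Remove from the unit torus $\T^m$ a Brownian path of duration $t$, thickened to a shrinking
Wiener sausage if $m\geq4$. Van den Berg, Bolthausen and den Hollander determined the large-$t$
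behaviour of the expected torsional rigidity of what is left. We give a short, self-contained
proof of their three main theorems. It rests on one inequality, valid for all compact sets in
all dimensions $m\geq2$, which traps the heat content of the complement between two exponentials
determined by the Green energy of the set. For $m\geq4$ we weaken the hypothesis on the radius
and correct a normalising factor. The law of large numbers for the capacity of the
four-dimensional sausage, which the original proof imports, also receives a short proof.

\medskip\noindent
{\it AMS subject classifications.} 35J20, 60J45, 60J65.
\end{abstract}

\section{Background, main results and discussion}

Sections~\ref{s:back}--\ref{s:obj} fix the notation, and Section~\ref{s:res} contains the
theorems. Section~\ref{s:disc} compares them with the literature and records the sources of the
ideas. Section~\ref{s:sketch} describes the plan of the proof.

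\subsection{Background on torsional rigidity and capacity}\label{s:back}

Let $\T^m=\R^m/\Z^m$, $m\geq2$, with distance $d$, and let $\beta$ be Brownian motion with
generator $\Delta$. We write $\P_x$ for its law when started at $x$, and $\P$ when the starting
point is uniform on $\T^m$. For a non-empty compact set $K\subset\T^m$ put
$T_K=\inf\{u\geq0\colon\beta(u)\in K\}$. The \emph{torsion function}, the \emph{heat content}
and the \emph{torsional rigidity} of $\T^m\setminus K$ are, respectively,
\[
v_K(x)=\E_x(T_K),\qquad H_K(t)=\P(T_K>t),\qquad
\cT(\T^m\setminus K)=\int_{\T^m}v_K(x)\,dx=\int_0^\infty H_K(s)\,ds .
\]

The fundamental solution of $-\Delta$ on $\R^m$ is $g(x)=\frac1{2\pi}\log(1/|x|)$ for $m=2$, and
$g(x)=\kappa_m^{-1}|x|^{2-m}$ with $\kappa_m=4\pi^{m/2}/\Gamma(\frac{m-2}2)$ for $m\geq3$. In
the latter case the Newtonian capacity of a compact set $K\subset\R^m$ is given by
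\begin{equation}\label{cap}
\frac1{\cp(K)}=\inf_\mu\iint g(x-y)\,\mu(dx)\mu(dy),
\end{equation}
where $\mu$ runs over the probability measures on $K$. The unit ball has capacity $\kappa_m$.
We use the following classical facts \cite{PS}: capacity is monotone and subadditive,
$\cp(\lambda K)=\lambda^{m-2}\cp(K)$, and $K$ carries an equilibrium measure $e_K$, which has
mass $\cp(K)$ and satisfies $g*e_K\leq1$ everywhere.

\subsection{The complement of a Brownian path}\label{s:obj}

For $r\geq0$ let $W_r[s,t]$ be the closed $r$-neighbourhood of $\beta[s,t]$, so that
$W_0[s,t]=\beta[s,t]$. Whenever a capacity is taken, the path is understood to be lifted to
$\R^m$. Following \cite{BBH}, we study
\[
\spadesuit_r(t)=\E_0\big(\cT(\T^m\setminus W_r[0,t])\big),\qquad \spadesuit(t)=\spadesuit_0(t).
\]
This is the mean time that a second Brownian motion, started uniformly, takes to come within
distance $r$ of $\beta[0,t]$. For $m\geq4$ two independent paths do not meet, and one needs $r>0$.

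\subsection{Asymptotics of the expected torsional rigidity}\label{s:res}

The next three statements are Theorems 1--3 of \cite{BBH}, the third with the two changes
explained in items 3 and 4 of Section~\ref{s:disc}. The symbol $\asymp$ means that the ratio
of the two sides stays between two positive constants for large $t$.

\begin{theorem}\label{t1}
For $m=2$,
\[
\spadesuit(t)\asymp t^{1/4}e^{-4\sqrt{\pi t}},\qquad t\to\infty .
\]
\end{theorem}

\begin{theorem}\label{t2}
For $m=3$, the variable $1/\cp(\beta[0,1])$ has finite moments of all orders, and
\[
\spadesuit(t)=[1+o(1)]\,\frac2{t^2}\,\E_0\left(\frac1{\cp(\beta[0,1])^2}\right),\qquad t\to\infty .
\]
\end{theorem}

\begin{theorem}\label{t3}
For $m\geq4$ and $\eps>0$, the variable $1/\cp(W_\eps[0,1])$ has finite moments of all orders.
Let $r(t)>0$ be such that, as $t\to\infty$,
\begin{equation}\label{hyp}
\eps(t):=t^{1/(m-2)}r(t)\to0,\qquad
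\begin{cases}
t/\log(1/r(t))\to\infty, & m=4,\\
t\,r(t)^{m-4}\to\infty, & m\geq5.
\end{cases}
\end{equation}
Then
\begin{equation}\label{main3}
\spadesuit_{r(t)}(t)=[1+o(1)]\,\frac1{t^{2/(m-2)}}\,
\E_0\left(\frac1{\cp(W_{\eps(t)}[0,1])}\right),\qquad t\to\infty .
\end{equation}
\end{theorem}

Theorem~\ref{t3} requires the growth rate of the capacity of the sausage, which we also derive.
Put $\cC(t)=t^{-1}\log t\;\cp(W_1[0,t])$ for $m=4$, and $\cC(t)=t^{-1}\cp(W_1[0,t])$ for $m\geq5$.

\begin{proposition}\label{p:cap}
For each $m\geq4$ there is a $c_m\in(0,\infty)$ such that $\cC(t)\to c_m$ in probability and
$\E_0(1/\cC(t))\to1/c_m$ as $t\to\infty$. Moreover, $c_4=8\pi^2$.
\end{proposition}

\subsection{Discussion}\label{s:disc}

\step{1}
The only earlier proof of Theorems~\ref{t1}--\ref{t3} that we know of is the one in \cite{BBH}.
For $m=2$ it combines a Hardy inequality on the components of the complement, a dyadic
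decomposition, and eigenvalue asymptotics for domains with a small hole. For $m\geq3$ it counts
excursions between concentric spheres, using renewal theory and a large deviation bound. For
$m=4$ it relies in addition on the law of large numbers of Asselah, Schapira and Sousi
\cite{ASS}, which is proved through fine intersection estimates for two sausages. None of these
tools is used below. We do not revisit the separate eigenvalue bound in \cite[Theorem 4]{BBH},
or the almost sure convergence in \cite{ASS}.

\step{2}
Several of our ingredients are borrowed. The exchange of the two Brownian motions, the use of
the occupation measure as a test measure, and the subadditivity argument for $m\geq5$ all appear
in \cite{BBH}. Lemma~\ref{l:key} is a variant of the exponential approximation of stationary
hitting times by Aldous and Brown \cite{AB}; see \cite{BHT} for recent refinements, and
\cite[Chapter 3]{AF} for variational formulas for mean hitting times of reversible chains.
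Lemma~\ref{l:plane} is the classical projection bound for the logarithmic capacity of a
continuum. Sorting the points of a four-dimensional path into good and bad ones according to
their potential is an idea of Lawler \cite{L}, also used in \cite{ASS}. Here the potential is
integrated directly against an equilibrium measure, and is controlled by It\^o's formula.

\step{3}
In \cite{BBH} the quantities on the right of \eqref{hyp} are required to diverge faster than
$\log^3t$. Condition \eqref{hyp} is weaker, and covers the whole regime in which $\eps(t)$ and
the right-hand side of \eqref{main3} both tend to zero.

\step{4}
Two constants differ from those in print. First, the version of \eqref{main3} in \cite{BBH} has
an extra factor $1/\kappa_m$. That version is correct if the unit ball is given capacity $1$,
but not with the normalisation \eqref{cap}, which is the one adopted there. (The factor
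$\kappa_3^{-1}$ in the quantity $A_\delta(t)$ of \cite[Section 4.3]{BBH} has no counterpart in
$A_\delta(t,s)$ of \cite[Section 5.1]{BBH}.) Second, the arXiv version of \cite{ASS} gives a
limit equivalent to $c_4=16\pi^2$, and this value is quoted in \cite{BBH2}. We obtain half of
it, because both the past and the future of the path contribute to the potential at a typical
point. Our value is consistent with the constant $\pi^2/8$ for simple random walk on $\Z^4$
\cite{ASS2}, whose Green function is asymptotic to $8g$ and for which $n$ steps correspond to
time $n/8$. Formula \eqref{main3} does not involve $c_4$.

\subsection{Idea of the proof and outline}\label{s:sketch}

By symmetry, $\spadesuit_r(t)$ is the integral over $s$ of $\E_0(H_{W_r[0,s]}(t))$. Thus the
long path avoids the short one, and the short one is the obstacle. We show that $H_K(t)$ is
essentially $e^{-t/\cE(K)}$, where $\cE(K)$ is the Green energy of $K$, with an error in
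$\cE(K)$ that is bounded \emph{uniformly in $K$}. For a small set, $\cE(K)$ agrees with the
Euclidean energy, again up to a bounded error. What remains is a Laplace integral for $m=2$
and an exchange of limit and integral for $m\geq3$.

\medskip\noindent{\bf Outline.}
Section~\ref{s:an} proves the heat content estimate. Section~\ref{s:2} treats $m=2$, and
Section~\ref{s:3} treats all $m\geq3$ at once. Proposition~\ref{p:cap} is proved in
Section~\ref{s:cap}. The letters $c,C$ denote positive constants that may depend on $m$ and
change from line to line.

\section{Heat content and Green energy}\label{s:an}

Let $p_u$ be the heat kernel of $\T^m$, and put
\[
G=a+\int_0^\infty(p_u-1)\,du,
\]
with the constant $a$ chosen so large that $G\geq1$. Then $-\Delta G=\delta_0-1$ and
$\int_{\T^m}G=a$. We also regard $G$ as a periodic function on $\R^m$. It is smooth off $\Z^m$,
and $\Delta(G-g)=1$ on $\{|x|<1\}$. Hence there is a $b<\infty$ such that
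\begin{equation}\label{Gg}
|G(x)-g(x)|\leq b,\qquad 0<|x|\leq\tfrac12 .
\end{equation}
For $m\geq3$ it follows that $g\leq CG$ on $\R^m$, and that $G(x)\leq C\,d(x,0)^{2-m}$ on $\T^m$.

For probability measures $\mu,\nu$ on $\T^m$ let
\[
I(\mu,\nu)=\iint G(x-y)\,\mu(dx)\nu(dy)
=a+\int_0^\infty du\int_{\T^m}(p_{u/2}*\mu-1)(p_{u/2}*\nu-1).
\]
The last expression shows that $I(\mu,\mu)\geq a$ and $I(\mu,\nu)^2\leq I(\mu,\mu)I(\nu,\nu)$.
The \emph{Green energy} of a compact set $K$ is
\[
\cE(K)=\inf\{I(\mu,\mu)\colon\mu\text{ a probability measure on }K\}\in[a,\infty].
\]
It decreases when $K$ grows. For compact $K\subset\R^m$, the symbols $\cE(K)$ and $H_K$ refer to
the projection of $K$ onto $\T^m$. Every probability measure on the projection lifts to $K$. So
for $m\geq3$, comparison with \eqref{cap} gives
\begin{equation}\label{comp}
\frac1{\cp(K)}\leq C\,\cE(K)\ \text{ for all }K,\qquad
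\frac1{\cp(K)}-b\leq\cE(K)\leq\frac1{\cp(K)}+b\ \text{ if }\mathrm{diam}(K)\leq\tfrac12 .
\end{equation}

\begin{lemma}\label{l:key}
Let $K\subset\T^m$ be compact with $\cE=\cE(K)<\infty$. Then $v_K\leq\cE$, and for all $t\geq0$,
\begin{equation}\label{key}
\Big(1-\frac a\cE\Big)\,e^{-t/(\cE-a)}\leq H_K(t)\leq e^{-t/\cE},
\end{equation}
where the left-hand side is read as $0$ if $\cE=a$.
\end{lemma}

\begin{proof}
The case $K=\T^m$ is trivial, so let $\Omega=\T^m\setminus K$ be non-empty. In Steps 1--2 we
assume that $K$ is the closure of an open set with smooth boundary.

\step{1}
The function $v=v_K$ is non-negative, vanishes on $K$, is smooth on $\overline\Omega$, and solves
$-\Delta v=1$ in $\Omega$. By Green's formula, $\Delta v=\mu-1$ as distributions on $\T^m$, where
$\mu$ is the sum of Lebesgue measure on $K$ and $|\nabla v|$ times surface measure on
$\partial\Omega$. Integration over $\T^m$ shows that $\mu$ has mass $1$. The continuous function
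$v+G*\mu$ is harmonic on $\T^m$, hence equal to a constant $\gamma$. In particular,
$G*\mu=\gamma$ on $K$, so $I(\mu,\nu)=I(\mu,\mu)=\gamma$ for every probability measure $\nu$ on
$K$. By Cauchy--Schwarz, $I(\nu,\nu)\geq\gamma$. Therefore $\gamma=\cE$, and
\[
v=\cE-G*\mu\leq\cE,\qquad \cT:=\cT(\Omega)=\int_{\T^m}v=\cE-a .
\]

\step{2}
Let $0<\lambda_1\leq\lambda_2\leq\cdots$ be the Dirichlet eigenvalues of $\Omega$, with
orthonormal eigenfunctions $\varphi_j$ and $\varphi_1\geq0$. With $w_j=(\int\varphi_j)^2$ we have
\[
H_K(t)=\sum_jw_je^{-\lambda_jt},\qquad \sum_jw_j=|\Omega|\leq1,\qquad
\sum_j\frac{w_j}{\lambda_j}=\cT .
\]
Since $\int\varphi_1=\int\varphi_1(-\Delta v)=\lambda_1\int\varphi_1v\leq\lambda_1\cE\int\varphi_1$,
every $\lambda_j$ is at least $1/\cE$. This gives the upper bound in \eqref{key}. For the lower
bound, apply Jensen's inequality with the probability weights $w_j/(\lambda_j\cT)$:
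\[
H_K(t)\geq\frac\cT\cE\sum_j\frac{w_j}{\lambda_j\cT}\,e^{-\lambda_jt}
\geq\frac\cT\cE\exp\Big(-\frac t\cT\sum_jw_j\Big)\geq\frac\cT\cE\,e^{-t/\cT}.
\]

\step{3}
For general $K$, take smooth compact sets $K_n\downarrow K$, for instance sublevel sets at
regular values of a smooth non-negative function with zero set $K$. By continuity of paths,
$T_{K_n}\uparrow T_K$, so $v_{K_n}\uparrow v_K$ and $H_{K_n}(t)\uparrow H_K(t)$. Also
$\cE(K_n)\uparrow\cE(K)$, because any weak limit point of minimisers for the $K_n$ is carried by
$K$, and $\mu\mapsto I(\mu,\mu)$ is lower semicontinuous. All three inequalities pass to the limit.
\end{proof}

From now on $\tilde\beta$ is an independent copy of $\beta$, and under $\P$ both start uniformly.
Let
\[
Q_r(s,t)=\P\big(d(\tilde\beta[0,s],\beta[0,t])>r\big).
\]
Conditioning on one path or the other, and using translation invariance, we get
\begin{equation}\label{swap}
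Q_r(s,t)=\E_0\big(H_{W_r[0,t]}(s)\big)=\E_0\big(H_{W_r[0,s]}(t)\big),\qquad
\spadesuit_r(t)=\int_0^\infty Q_r(s,t)\,ds .
\end{equation}

\section{The case $m=2$}\label{s:2}

Section~\ref{s:plane} computes the energy of a planar path up to a bounded error.
Section~\ref{s:pf1} deduces Theorem~\ref{t1}. We write $\ell(R)=\frac1{2\pi}\log(1/R)$ and $c_0=b+1$.

\subsection{Energy of a planar path}\label{s:plane}

\begin{lemma}\label{l:plane}
Let $K$ be the range of a continuous path $[0,s]\to\R^2$ whose maximal distance from its
starting point is $R\in(0,\frac14]$. Then $|\cE(K)-\ell(R)|\leq c_0$.
\end{lemma}

\begin{proof}
Distances in $K$ are at most $2R\leq\frac12$, so \eqref{Gg} gives $\cE(K)\geq\ell(2R)-b$. For
$\rho\in[0,R]$, let $x_\rho$ be the first point of the path at distance $\rho$ from the starting
point. Then $|x_\rho-x_{\rho'}|\geq|\rho-\rho'|$. Testing with the image of the uniform
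distribution on $[0,R]$ under $\rho\mapsto x_\rho$, we find
\[
\cE(K)\leq b+\frac1{R^2}\int_0^R\!\!\int_0^R\ell(|\rho-\rho'|)\,d\rho\,d\rho'
=b+\ell(R)+\frac3{4\pi}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}\label{s:pf1}

\begin{proof}
Let $\tilde T$ be the time at which $\tilde\beta$ first hits $\beta[0,t]$. Let $R_s$ be the
maximal displacement of the lift of $\tilde\beta$ up to time $s$, and $\tau$ the first time at
which $R_s=\frac14$. Then
\[
\spadesuit(t)=\E(\tilde T\wedge\tau)+\E\big((\tilde T-\tau)^+\big).
\]

\step{1}
The second term is exponentially small. Let $t\geq1$. By Lemma~\ref{l:key}, the torsion function
of the complement of $\beta[0,t]$ is at most $\cE(\beta[0,1])$. The strong Markov property of
$\tilde\beta$ at $\tau$ and Cauchy--Schwarz therefore give
\[
\E\big((\tilde T-\tau)^+\big)\leq\P(\tilde T>\tau)^{1/2}\,\E_0\big(\cE(\beta[0,1])^2\big)^{1/2}.
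\]
The last factor is finite, since Lemma~\ref{l:plane}, applied to an initial piece of the lifted
path, gives $\cE(\beta[0,1])\leq c_0+\ell(|\beta(1)|\wedge\frac14)$. By Lemmas~\ref{l:key} and
\ref{l:plane},
\[
\P(\tilde T>\tau)=\E\big(H_{\tilde\beta[0,\tau]}(t)\big)\leq e^{-t/(\ell(1/4)+c_0)} .
\]

\step{2}
Conditioning on $\tilde\beta$, we can write the first term as
\[
\E(\tilde T\wedge\tau)=\E\left(\int_0^\tau H_{\tilde\beta[0,s]}(t)\,ds\right).
\]
By Lemmas~\ref{l:key} and \ref{l:plane}, the integrand lies between $F_-(\ell(R_s))$ and
$F_+(\ell(R_s))$, where
\[
F_-(y)=\tfrac12\,e^{-t/(y-c_0-a)}\,1_{\{y\geq c_0+2a\}},\qquad F_+(y)=e^{-t/(y+c_0)} .
\]
The mean exit time from a disc of radius $R$, starting at its centre, is $R^2/4$. So the mean
time during which $\ell(R_s)>y$ equals $\frac14e^{-4\pi y}$, and hence
\[
\E\left(\int_0^\tau F_\pm(\ell(R_s))\,ds\right)=\pi\int_{\ell(1/4)}^\infty F_\pm(y)\,e^{-4\pi y}\,dy .
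\]
A bounded shift of $y$ only produces a constant factor. Thus
\begin{equation}\label{lap}
c\int_a^\infty e^{-4\pi y-t/y}\,dy\leq\E(\tilde T\wedge\tau)\leq C\int_0^\infty e^{-4\pi y-t/y}\,dy .
\end{equation}

\step{3}
The two integrals in \eqref{lap} differ by at most $ae^{-t/a}$. Substituting
$y=z\sqrt{t/4\pi}$ and applying Laplace's method at $z=1$, we obtain
\[
\int_0^\infty e^{-4\pi y-t/y}\,dy=\sqrt{\frac t{4\pi}}\int_0^\infty e^{-2\sqrt{\pi t}\,(z+1/z)}\,dz
\asymp t^{1/4}e^{-4\sqrt{\pi t}} .\qedhere
\]
\end{proof}

\section{The case $m\geq3$}\label{s:3}

Section~\ref{s:mom} bounds the moments of the energy of a sausage. Section~\ref{s:pf23} proves
Theorems~\ref{t2} and \ref{t3} together.

\subsection{Moments of the energy}\label{s:mom}

For $r\geq0$ and $s>0$ let
\begin{equation}\label{psi}
\psi_r(s)=\frac1s\int_0^s(u+r^2)^{1-m/2}\,du\leq
\begin{cases}
2s^{-1/2}, & m=3,\\
s^{-1}\log(1+s/r^2), & m=4,\\
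2s^{-1}r^{4-m}, & m\geq5.
\end{cases}
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\P_0)$, and $\nu_r$ for the uniform distribution on
the ball of radius $r$ about $0$, with $\nu_0=\delta_0$.

\begin{lemma}\label{l:mom}
For each $p\in\N$ there is a $C_p<\infty$ such that, for all $r\geq0$ and $s>0$,
\[
\|\cE(W_r[0,s])\|_p\leq C_p\,(1+\psi_r(s)).
\]
\end{lemma}

\begin{proof}
Put $G_r=G*\nu_r*\nu_r$ and $A=\int_0^sG_r(\beta(u))\,du$. The test measure
$s^{-1}\int_0^s\nu_r(\,\cdot-\beta(u))\,du$ yields
\[
\cE(W_r[0,s])\leq\frac2{s^2}\int_0^sdu\int_u^{u+s}du'\;G_r\big(\beta(u')-\beta(u)\big).
\]
Each inner integral has the law of $A$ under $\P_0$, so $\|\cE(W_r[0,s])\|_p\leq2\|A\|_p/s$.
Ordering the $p$ time variables and using the Markov property gives Kac's bound
$\E_0(A^p)\leq p!\,(\sup_x\E_x(A))^p$.

It remains to bound $\E_x(G_r(\beta(u)))=(G*h)(x)$, where $h=p_u*\nu_r*\nu_r$. This is a
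probability density on $\T^m$ with supremum $M\leq C(1+(u+r^2)^{-m/2})$. Splitting the
convolution at distance $M^{-1/m}$, and using $G\leq C\,d(\cdot,0)^{2-m}$, we get
\[
G*h\leq CM\cdot M^{-2/m}+CM^{(m-2)/m}\leq C\big(1+(u+r^2)^{1-m/2}\big).
\]
Hence $\sup_x\E_x(A)\leq Cs(1+\psi_r(s))$.
\end{proof}

Together with \eqref{comp}, the lemma gives
\begin{equation}\label{inv}
\|1/\cp(W_r[0,1])\|_p\leq CC_p\,(1+\psi_r(1)),
\end{equation}
which settles the moment assertions in Theorems~\ref{t2} and \ref{t3}.

\subsection{Proof of Theorems~\ref{t2} and \ref{t3}}\label{s:pf23}

\begin{proof}
For $m=3$ take $r=0$. For $m\geq4$ write $r=r(t)$, $\eps=\eps(t)$ and $L=\log(1/\eps^2)$. Define
a time scale $\sigma=\sigma(t)$ and, for $x>0$, a variable $Z_x$ by
\[
\sigma=\begin{cases}
t^{-2}, & m=3,\\
L/(c_4t), & m=4,\\
1/(c_mt\,r^{m-4}), & m\geq5,
\end{cases}
\qquad
Z_x=\begin{cases}
\sqrt x\;\cp(\beta[0,1]), & m=3,\\
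x, & m\geq4.
\end{cases}
\]
By \eqref{hyp}, $r\to0$, $\sigma\to0$ and $t^3\sigma\to\infty$. By \eqref{swap},
$\spadesuit_r(t)/\sigma=\int_0^\infty Q_r(x\sigma,t)\,dx$. We pass to the limit in this integral.

\step{1}
\emph{Scaling.} We claim that, as $t\to\infty$,
\begin{align}
&t\,\cp(W_r[0,x\sigma])\to Z_x\quad\text{in distribution, for each }x>0,\label{law}\\
&\psi_r(x\sigma)\leq Ct\,x^{-1/2}\quad\text{for all }x\geq1\text{ and all large }t.\label{dom}
\end{align}
For $m=3$ these are Brownian scaling and \eqref{psi}. For $m\geq4$ put $N=\sigma/r^2$. Then
$t\,\cp(W_r[0,x\sigma])$ has the law of $\eps^{m-2}\cp(W_1[0,xN])$.

If $m\geq5$, then $N=1/(c_m\eps^{m-2})\to\infty$. So Proposition~\ref{p:cap} gives \eqref{law},
and \eqref{psi} gives $\psi_r(x\sigma)\leq2c_mt/x$.

If $m=4$, then $N=L/(c_4\eps^2)$ and $\log N\sim L\to\infty$. So Proposition~\ref{p:cap} again
gives \eqref{law}, and \eqref{psi} gives
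$\psi_r(x\sigma)\leq c_4t\log(1+xN)/(xL)\leq Ct(1+\log x)/x$.

\step{2}
\emph{Pointwise limit.} Fix $x>0$. The diameter of $W_r[0,x\sigma]$ tends to $0$ in probability.
By \eqref{comp} and \eqref{law}, $\cE(W_r[0,x\sigma])/t$ therefore converges in distribution to
$1/Z_x$, which lies in $(0,\infty)$ almost surely. For $K=W_r[0,x\sigma]$, both bounds in
\eqref{key} then converge in distribution to $e^{-Z_x}$. They take values in $[0,1]$, so
\eqref{swap} gives
\begin{equation}\label{pt}
Q_r(x\sigma,t)\to\E_0(e^{-Z_x}).
\end{equation}

\step{3}
\emph{Tail.} Since $e^{-z}\leq24z^{-4}$, Lemmas~\ref{l:key} and \ref{l:mom} show that, for all
$s,t>0$ and $r\geq0$,
\[
Q_r(s,t)\leq Ct^{-4}+C\big(\psi_r(s)/t\big)^4 .
\]
When $s>t$ we use this bound with $s$ and $t$ interchanged, as \eqref{swap} allows. In that
case $\psi_r(t)/s\leq\psi_r(s)/t$, because $s\psi_r(s)$ increases with $s$. Hence in all cases
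\[
Q_r(s,t)\leq C(s\vee t)^{-4}+C\big(\psi_r(s)/t\big)^4 .
\]
With \eqref{dom}, this gives, for $X\geq1$ and large $t$,
\[
\int_X^\infty Q_r(x\sigma,t)\,dx\leq\frac C{t^3\sigma}+\frac CX .
\]

\step{4}
\emph{Conclusion.} Apply bounded convergence on $[0,X]$, using \eqref{pt}, and then let
$X\to\infty$. The result is
\[
\lim_{t\to\infty}\frac{\spadesuit_r(t)}\sigma=\int_0^\infty\E_0(e^{-Z_x})\,dx=
\begin{cases}
2\,\E_0\big(\cp(\beta[0,1])^{-2}\big), & m=3,\\
1, & m\geq4.
\end{cases}
\]
This proves Theorem~\ref{t2}. For $m\geq4$, $\cp(W_\eps[0,1])$ has the law of
$\eps^{m-2}\cp(W_1[0,\eps^{-2}])$. By Proposition~\ref{p:cap}, the mean of its inverse is
asymptotic to $L/c_4$ for $m=4$, and to $\eps^{4-m}/c_m$ for $m\geq5$. Both expressions equal
$t^{2/(m-2)}\sigma$, and \eqref{main3} follows.
\end{proof}

\section{Growth of the capacity of the Wiener sausage}\label{s:cap}

It remains to prove Proposition~\ref{p:cap}. In this section $\beta$ lives in $\R^m$. By scaling,
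$\cp(W_1[0,t])$ has the law of $t^{(m-2)/2}\cp(W_{1/\sqrt t}[0,1])$, so \eqref{psi} and
\eqref{inv} give
\[
\sup_{t\geq2}\|1/\cC(t)\|_2<\infty .
\]
It therefore suffices to show that $\cC(t)$ converges in probability to a finite constant. The
constant is then positive by Fatou's lemma, and $\E_0(1/\cC(t))$ converges to its inverse by
uniform integrability. We will use that $\cp(W_1[0,1])$ is square integrable, being at most the
capacity of a ball of radius $1+\max_{u\leq1}|\beta(u)|$.

\subsection{Proof of Proposition~\ref{p:cap} for $m\geq5$}

The array $\cp(W_1[i,j])$, indexed by integers $0\leq i<j$, is subadditive, integrable,
stationary and ergodic. By Kingman's theorem \cite{K}, $\cp(W_1[0,n])/n$ converges almost surely
to a finite constant. Monotonicity extends this to real times. \qed

\subsection{Proof of Proposition~\ref{p:cap} for $m=4$}

\begin{proof}
Now $g(x)=1/(4\pi^2|x|^2)$. Put $Y_t=\cC(t)/(8\pi^2)$. We show that
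\begin{equation}\label{two}
\limsup_{t\to\infty}\E_0(1/Y_t)\leq1,\qquad\limsup_{t\to\infty}\E_0(Y_t)\leq1 .
\end{equation}
It follows that $\E_0((Y_t-1)^2/Y_t)=\E_0(Y_t)+\E_0(1/Y_t)-2\to0$, so $Y_t\to1$ in probability.

\step{1}
\emph{Lower bound on the capacity.} We have $g*\nu_1*\nu_1\leq C\wedge g$, because $g$ is
superharmonic. Also $\E_0(g(\beta(u)))=\int_u^\infty(4\pi w)^{-2}dw=1/(16\pi^2u)$. Inserting the
test measure from the proof of Lemma~\ref{l:mom} into \eqref{cap}, we get
\[
\E_0\left(\frac1{\cp(W_1[0,t])}\right)\leq\frac2t\int_0^t\Big(C\wedge\frac1{16\pi^2u}\Big)\,du
=\frac{\log t+O(1)}{8\pi^2t}.
\]
This is the first half of \eqref{two}.

\step{2}
\emph{The potential is rarely small.} Fix $\delta\in(0,\frac18)$; the $O$-terms below may depend
on $\delta$. Put $\rho=t^\delta$ and $f(x)=\frac14\log(1+|x|^2/\rho^2)$. Differentiation gives
\[
|\nabla f(x)|^2\leq\Delta f(x)=\frac{|x|^2+2\rho^2}{(|x|^2+\rho^2)^2}
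\leq\frac1{|x|^2}\wedge\frac2{\rho^2}.
\]
If $|z|\leq\frac12\delta\rho$, then the last bound implies
$|x-z|\leq(1+\delta)(\Delta f(x))^{-1/2}$, that is,
\begin{equation}\label{gf}
g(x-z)\geq\frac{\Delta f(x)}{4\pi^2(1+\delta)^2}.
\end{equation}
Let $\Phi=\int_0^{\delta t}\Delta f(\beta(u))\,du$. By It\^o's formula,
\[
s\mapsto\exp\Big(\delta f(\beta(s))-\int_0^s\big(\delta\Delta f+\delta^2|\nabla f|^2\big)(\beta(u))\,du\Big)
\]
is a positive local martingale starting at $1$. Hence
$\E_0\big(e^{\delta[f(\beta(\delta t))-(1+\delta)\Phi]}\big)\leq1$. By Markov's inequality,
$(1+\delta)\Phi\geq f(\beta(\delta t))-\delta\log t$ outside an event of probability at most
$t^{-\delta^2}$. Outside another event, of probability $O(t^{-4\delta})$, we have
$|\beta(\delta t)|\geq t^{1/2-\delta}$, and so $f(\beta(\delta t))\geq(\frac14-\delta)\log t$.
Therefore
\begin{equation}\label{rare}
\P_0(\Phi<\theta\log t)=O(t^{-\delta^2}),\qquad\theta=\frac{1-8\delta}{4(1+\delta)} .
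\end{equation}

\step{3}
\emph{Upper bound on the capacity.} Extend $\beta$ to a two-sided Brownian motion. Call an
integer $j\in[0,t]$ \emph{good} if $W_1[j,j+1]$ lies within distance $\frac12\delta\rho$ of
$\beta(j)$ and, for both choices of sign,
\[
\int_0^{\delta t}\Delta f\big(\beta(j\pm u)-\beta(j)\big)\,du\geq\theta\log t .
\]
Call it \emph{bad} otherwise. By \eqref{rare} and the Gaussian tail of $\max_{u\leq1}|\beta(u)|$,
each $j$ is bad with probability $O(t^{-\delta^2})$. By Cauchy--Schwarz,
\begin{equation}\label{bad}
\E_0\Big(\sum_{j\text{ bad}}\cp(W_1[j,j+1])\Big)=O(t^{1-\delta^2/2})=o(t/\log t).
\end{equation}
Let $K$ be the union of the sets $W_1[j,j+1]$ with $j$ good. By \eqref{gf},
\[
\int_{-\delta t}^{(1+\delta)t}g(\beta(u)-z)\,du\geq\frac{2\theta\log t}{4\pi^2(1+\delta)^2},
\qquad z\in K .
\]
Integrate this inequality against $e_K(dz)$. Since $g*e_K\leq1$, the left-hand side becomes at
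most $(1+2\delta)t$. Thus
\begin{equation}\label{good}
\cp(K)\leq\frac{(1+2\delta)(1+\delta)^3}{1-8\delta}\;\frac{8\pi^2t}{\log t}.
\end{equation}
By subadditivity, $\cp(W_1[0,t])$ is at most $\cp(K)$ plus the sum in \eqref{bad}. Combining
\eqref{bad} and \eqref{good}, and letting $t\to\infty$ and then $\delta\downarrow0$, we obtain
the second half of \eqref{two}.
\end{proof}

\end{document}
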